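\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dotp}[1]{\langle#1\rangle}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{unthm}{Theorem}

\title{Line Transversals to Disjoint Translates Beyond the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{transversal} to a family of convex sets is a line meeting all
of them. We show that the disjoint translates of a convex polytope
in~$\R^3$ satisfy a Helly-type theorem for transversals if and only if
the polytope is an affine image of the cube or of the regular
octahedron. For $d\geq 4$, parallelotopes are the only centrally
symmetric polytopes in~$\R^d$ with this property. We also show that the
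maximum number of orders in which lines can meet $n$ disjoint
translates of a convex body in~$\R^d$ is $\Theta(n^{d-2})$. For $d=3$
this closes the gap between $\Omega(n)$ and $O(n^2)$.
\end{abstract}

\section{Introduction}

A line that meets each member of a family of convex sets in $\R^d$ is a
\emph{transversal} to that family. The \emph{Helly number} $h(K)$ of a
convex body $K$ is the least integer $h$ such that a finite family of
pairwise disjoint translates of $K$ has a transversal as soon as each
subfamily of at most $h$ members has one. If no such integer exists, we
write $h(K)=\infty$. In the plane the shape of $K$ hardly matters.
Danzer~\cite{danzer} treated disks, and Gr\"unbaum~\cite{grunbaum}
treated squares and conjectured the following, which was proved
in~\cite{tverberg}.

\begin{unthm}[Tverberg, 1989]
Every convex body $K$ in the plane satisfies $h(K)\leq 5$.
\end{unthm}

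In higher dimensions, the Helly number is known to be finite for two
classical shapes~\cite{santalo,cghp}.

\begin{unthm}[Santal\'o, 1940]
A parallelotope $K$ in $\R^d$ satisfies $h(K)\leq 2^{d-1}(2d-1)$.
\end{unthm}

\begin{unthm}[Cheong-Goaoc-Holmsen-Petitjean, 2008]
A ball $K$ in $\R^d$ satisfies $h(K)\leq 4d-1$.
\end{unthm}

Cheong, Goaoc and Holmsen~\cite{cgh} obtained the lower bound $2d-1$
for balls by studying isolated, or \emph{pinned}, transversals, and
they asked how much of that theory carries over to other convex sets.
No bound on the Helly number can hold for all shapes at once~\cite{hm}.

\begin{unthm}[Holmsen-Matou\v{s}ek, 2004]
For every $n$ there is a convex body $K$ in $\R^3$ with $h(K)\geq n$.
\end{unthm}

The body in this theorem is built for the given $n$. This leaves the
question of \emph{which} shapes have a finite Helly number, and as far
as we know it has not been settled even for the tetrahedron. We answer
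it for all polytopes in $\R^3$ and for all centrally symmetric
polytopes. Throughout, polytopes are convex and full-dimensional, and
an \emph{octahedron} is an affine image of the regular octahedron
in~$\R^3$.

\begin{theorem}\label{main:helly}
Let $P$ be a polytope in $\R^3$, or a centrally symmetric polytope in
$\R^d$ with $d\geq 4$. Then $h(P)$ is finite if and only if $P$ is a
parallelotope or an octahedron.
\end{theorem}

So Santal\'o's theorem has exactly one companion among these polytopes.
For all the others the Helly number remains infinite even if the
translates are required to be arbitrarily far apart. The same method
shows that failure is the rule in every dimension.

\begin{theorem}\label{main:generic}
Let $d\geq 3$. If any $d$ facet normals of a polytope $P$ in $\R^d$ are
linearly independent, as for a simplex, then $h(P)=\infty$. The convex
bodies with finite Helly number form a meagre subset of the space of
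convex bodies in $\R^d$ with the Hausdorff metric.
\end{theorem}

Since a typical convex body is smooth and strictly convex~\cite{klee},
there are such bodies with infinite Helly number arbitrarily close to
the ball.

The second basic fact about disjoint translates in the plane concerns
their \emph{geometric permutations}, that is, the orders, up to
reversal, in which transversals meet them. There are at most
three~\cite{kll}, and the same bound holds for congruent balls in any
dimension~\cite{cgn}. For translates of a general body the best bounds
we know of are $\Omega(n)$, proved in $\R^3$ by Asinowski and
Katchalski~\cite{ak}, and $O(n^{d-1})$, which follows from the theorem
of Katz and Varadarajan on fat objects~\cite{kv}. We determine the
order of magnitude in every dimension.

\begin{theorem}\label{main:perm}
For $d\geq 3$, any $n$ disjoint translates of a convex body in $\R^d$
have $O(n^{d-2})$ geometric permutations, with a constant depending
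only on $d$. There is a convex body in $\R^d$ for which
$\Omega(n^{d-2})$ geometric permutations are attained for all large
$n$.
\end{theorem}

The proof of Theorem~\ref{main:helly} rests on the \emph{silhouettes}
of a polytope. Three translates that touch a line along skew edges
leave a one-parameter family of lines tangent to all three. We arrange
that, seen along a fourth edge, these lines envelop a curve with an
asymptote. Translates placed far out along the asymptote can then
remove the lines a few at a time while staying far from each other.
Such four edges exist unless the polytope is a parallelepiped or an
octahedron. The idea of working with the lines of a doubly ruled
surface comes from Holmsen and Matou\v{s}ek~\cite{hm} and also
underlies~\cite{ak}. The linear part of our tangency conditions is the
one used in~\cite{cgh}, and the quadratic part was analyzed by Aronov,
Cheong, Goaoc and Rote~\cite{acgr}. In Theorem~\ref{main:perm} we
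encode orders by separating hyperplanes, as in~\cite{wenger,sms,kv};
the new step is an induction on the dimension that saves a factor
of~$n$.

Further background can be found in the survey~\cite{hw}.

\section{Existence of twisted silhouettes}

Let $P$ be a polytope in $\R^3$. The planes through the origin that are
parallel to facets of $P$ cut $\R^3$ into open convex cones, which we
call \emph{cells}. Given $u$ in a cell, a facet is \emph{front} or
\emph{back} according to the sign of the product of $u$ with its outer
normal. The edges between a front and a back facet form a cycle $S$,
the \emph{silhouette} of the cell. Projection along $u$ maps the edges
of $S$ bijectively to the sides of the projection of $P$. By
continuity, the projection of $P$ is the convex hull of the projection
of $S$ for every $u\neq 0$ in the closure of the cell.

A silhouette is \emph{planar} if it lies in a plane. It is
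\emph{twisted} if it is not planar and its edges have at least four
different directions. This section proves the following.

\begin{theorem}\label{thm:twisted}
A polytope in $\R^3$ that has no twisted silhouette is a parallelepiped
or an octahedron.
\end{theorem}

\paragraph{Flips.}
A \emph{wall} is a two-dimensional face of a cell. When $u$ crosses the
relative interior of a wall, the one or two facets parallel to the wall
change between front and back, and no other facet does. Let $F$ be such
a facet and let $u$ lie in the relative interior of the wall. A
neighbor of $F$ is front or back according to the sign of the product
of $u$ with the outer normal, within $F$, of their common edge. This
splits the boundary of $F$ into two non-empty paths. One of them
belongs to the silhouette before the crossing, and it is replaced by
the other. We call this change of silhouette a \emph{flip}.

\begin{lemma}\label{lem:planar}
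In a flip of a planar silhouette, each replaced path is a single edge,
and the new silhouette is not planar.
\end{lemma}
\begin{proof}
Let $E$ be the plane of the silhouette $S$ and let $F$ be a facet
parallel to the wall. Then $F$ is not parallel to $E$, as otherwise the
projection of $P$ along a direction in the wall would be a segment. So
$F$ contains only one edge of $S$. The new silhouette therefore
contains all vertices of $S$, which span $E$, and also a vertex of $F$
outside $E$.
\end{proof}

\paragraph{Hexagonal silhouettes.}
We write $Q=[-1,1]^3$.

\begin{lemma}\label{lem:hexagon}
Assume that $P$ has no twisted silhouette, and let $S$ be the
silhouette of a cell $C$. If $S$ is not planar, then in suitable affine
coordinates $S$ consists of the six edges of $Q$ that avoid
$\pm(1,1,1)$, the cell $C$ is the positive orthant, $P\subseteq Q$, and
every facet of $Q$ contains a facet of~$P$.
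\end{lemma}
\begin{proof}
The edges of $S$ have exactly three directions, and these are linearly
independent. Each direction occurs at most twice, because $S$ projects
to a convex polygon. The edge vectors sum to zero, so in cyclic order
they are $v_1,v_2,v_3,-v_1,-v_2,-v_3$. This gives coordinates in which
$S$ is as stated. In particular, every non-planar silhouette of $P$ has
six edges.

If the flip across a wall of $C$ replaced only single edges, the new
silhouette would contain all vertices of $S$ and have at least seven
edges, which is impossible. So some facet parallel to the wall contains
two consecutive edges of $S$, and the wall lies in a coordinate plane.
Since the facet normals span $\R^3$, the cell $C$ has at least three
walls, so it is an orthant.

Projecting along a direction in the wall $u_i=0$ shows that
$|x_i|\leq 1$ on $P$. Each of the planes $x_i=\pm1$ contains three
vertices of $S$, and hence a facet of $P$. Finally, the facets in
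$x_1=1$ and $x_2=-1$ share an edge of $S$, so $u_1u_2>0$ on $C$, and
likewise $u_2u_3>0$. Changing the sign of all coordinates if necessary,
$C$ is the positive orthant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twisted}]
By Lemma~\ref{lem:planar} there is a non-planar silhouette $S$. We use
the coordinates of Lemma~\ref{lem:hexagon} and denote by $F_i^\pm$ the
facet of $P$ in $x_i=\pm1$. The hexagon $S$ has two \emph{vertical}
edges, on the lines $(x_1,x_2)=\pm(1,-1)$. We will use the following
observation twice.
\begin{itemize}
\item[$(*)$] A non-planar silhouette that contains both vertical edges
  has two more vertices, one on each of the two arcs between these
  edges. One of them lies on the line $(x_1,x_2)=(1,1)$ and the other
  on the line $(x_1,x_2)=(-1,-1)$.
\end{itemize}
Indeed, Lemma~\ref{lem:hexagon} applies to that silhouette too. The
facet planes of its parallelepiped include the planes of the facets of
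$P$ through the vertical edges, which are $x_1=\pm1$ and $x_2=\pm1$.

Flip $S$ across the wall $u_3=0$ to obtain $S'$. This keeps the
vertical edges, and replaces the path through $(-1,-1,1)$ in $F_3^+$
and the path through $(1,1,-1)$ in $F_3^-$. If $S'$ is not planar, then
by $(*)$ it contains $\pm(1,1,1)$, and $P=Q$. The same holds for the
other two walls.

We may thus assume that all three flips of $S$ are planar. By
Lemma~\ref{lem:planar}, applied to the reverse flips, all $F_i^\pm$ are
triangles. Hence the only points of $P$ on the two lines of $(*)$ are
$(1,1,-1)$ and $(-1,-1,1)$. Moreover, $S'$ is the parallelogram formed
by the vertical edges and one edge of each of $F_3^+$ and $F_3^-$.

The edge from $(1,-1,1)$ to $(-1,1,1)$ lies in a facet other than
$F_3^+$. Since $P$ contains $S$, this facet is given by an inequality
$x_3+c(x_1+x_2)\leq 1$ with $c>0$. The plane $u_3+c(u_1+u_2)=0$ cuts
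the orthant $u_1,u_2>0>u_3$, which contains the cell of $S'$. That cell
therefore has a wall that is not in a coordinate plane.

Flipping $S'$ across this wall keeps the vertical edges and, by
Lemma~\ref{lem:planar}, gives a non-planar silhouette. By $(*)$, both
other edges of $S'$ are replaced, and the new vertices are $(1,1,-1)$
and $(-1,-1,1)$. The facets involved are not $F_3^\pm$, so they lie in
the planes $x_1+x_2+x_3=\pm1$. Thus
\[
P\subseteq Q\cap\{|x_1+x_2+x_3|\leq 1\}=\operatorname{conv}S\subseteq P,
\]
and $P$ is an octahedron.
\end{proof}

\section{The size of obstructions}

In this section we turn a twisted silhouette into arbitrarily large
counterexamples. We record enough of their geometry to lift them to
higher dimensions later. An \emph{$n$-obstruction} consists of a finite
family $\F$ of convex bodies with no transversal, $n$ lines, and a
segment $s$, such that
\begin{itemize}
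\item[(O1)] every member of $\F$ is missed by at most one of the lines;
\item[(O2)] every point of $s$ is within distance $1/n$ of each of the
  lines;
\item[(O3)] every member of $\F$ has distance at most $1/n$ from $s$,
  and distance at least $n$ from the other members and from the
  endpoints of $s$.
\end{itemize}
By (O1), any $n-1$ members of $\F$ have a transversal. So if translates
of $K$ form an $n$-obstruction, then $h(K)\geq n$. The existence of
$n$-obstructions for all $n$ is invariant under affine maps.

\begin{theorem}\label{thm:obstruction}
If a polytope $P$ in $\R^3$ has a twisted silhouette, then for every
$n$ there is an $n$-obstruction made of translates of $P$.
\end{theorem}

\paragraph{Four edges.}
Let $S$ be a twisted silhouette. Choose $u$ in its cell so that
non-parallel edges have non-parallel projections along $u$. We write
points as $(x,y)\in\R\times\R^2$, with $u$ the direction of the
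$x$-axis. For $a,b\in\R^2$ put $a\wedge b=a_1b_2-a_2b_1$, and let $J$
be the quarter turn with $J\nu\wedge c=\dotp{\nu,c}$. To an edge $e$ of
$S$ we associate an outer normal $\nu_e\in\R^2$ of the corresponding
side of the projection of $P$, and the number $w_e$ for which
$(w_e,J\nu_e)$ is parallel to $e$.

\begin{lemma}\label{lem:four}
There are pairwise non-parallel edges $e_0,\dots,e_3$ of $S$ whose
normals can be scaled by positive factors so that
\[
\nu_1+\nu_2+\nu_3=0\qquad\text{and}\qquad\Omega:=w_1+w_2+w_3\neq0 .
\]
\end{lemma}
\begin{proof}
Scale the normals so that the $(w_e,J\nu_e)$ are the edge vectors of
the cycle $S$. Then $\sum_e\nu_e=0$, so the non-negative linear
dependencies of the $\nu_e$ span the space of all their dependencies.
Each non-negative dependency is a sum of minimal ones, and a minimal
one involves two opposite normals or three pairwise non-parallel
normals.

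Two opposite normals come from parallel edges, so their dependency also
holds for the $w_e$. If the same were true for all triples, then $w_e$
would be a linear function of $\nu_e$, and $S$ would be planar. This
gives $e_1,e_2,e_3$, and $e_0$ exists because $S$ has a fourth
direction.
\end{proof}

The condition $\Omega\neq0$ says that $e_1,e_2,e_3$ have independent
directions, so it is preserved by changes of coordinates that fix the
direction $u$. We may therefore assume that $\nu_0=(1,0)$ and $w_0=0$.

\paragraph{Edges and lines.}
We identify the line $y=b+xa$ with the point $(a,b)\in\R^4$. For
$z=(\xi,\eta)$, let $P_j(z)$ be the translate of $P$ that has the
midpoint of $e_j$ at $z$, and define
\[
D_{j,z}(a,b)=\dotp{\nu_j,c}-w_j\,a\wedge c,
\qquad\text{where } c=b+\xi a-\eta .
\]

\begin{lemma}\label{lem:side}
There is $\eps_0>0$ such that the following holds whenever
$|a|\leq\eps_0$. If the line $(a,b)$ meets $P_j(z)$, then
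$D_{j,z}(a,b)\leq0$. If $D_{j,z}(a,b)\leq0$ and $|c|\leq\eps_0$, then
the line meets $P_j(z)$.
\end{lemma}
\begin{proof}
Apply the projection $(x,y)\mapsto y-xa$. The line becomes a point, and
$c$ is the vector from the image of $z$ to this point. For small $a$
the direction $(1,a)$ is in the cell of $S$. So $P_j(z)$ becomes a
polygon with a side of direction $J\nu_j-w_ja$ whose midpoint is the
image of $z$. The polygon lies in the halfplane
$(J\nu_j-w_ja)\wedge c\leq0$, and it coincides with that halfplane in a
disk about the midpoint whose radius is bounded below.
\end{proof}

\paragraph{A curve of transversals.}
Fix $n\geq2$ and put $L=n+2\diam P$. Choose $s_1,s_2,s_3$ with
$\sum_js_j\nu_j=\nu_0$. These numbers are distinct, since $s_1=s_2$,
say, would make $\nu_0$ parallel to $\nu_3$. Let $\Lambda>0$ be so
large that the numbers $\xi_j=\Lambda s_j$ differ by at least $L$. The
\emph{base} consists of the three translates $P_j(\xi_j,0)$, $j=1,2,3$.

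\begin{lemma}\label{lem:curve}
After reversing the $x$-axis if necessary, there are a neighborhood $U$
of the origin in $\R^4$ and an analytic curve $\ell_t=(a(t),b(t))$ with
$\ell_0=0$ and $b_1(t)=t$ such that
\begin{itemize}
\item[(i)] $\ell_t$ is a transversal to the base for all small $t$;
\item[(ii)] $m(t):=a_1(t)=\sigma t^2+O(t^3)$ with $\sigma>0$;
\item[(iii)] every transversal to the base in $U$ satisfies
  $a_1\leq m(b_1)$.
\end{itemize}
\end{lemma}
\begin{proof}
The base gives the functions
$D_j=\dotp{\nu_j,b+\xi_ja}-w_j\,a\wedge b$, whose sum is
\begin{equation}\label{eq:sum}
D_1+D_2+D_3=\Lambda a_1-\Omega\,a\wedge b .
\end{equation}
A dependency among their linear parts must have equal coefficients, as
one sees from the terms in $b$, and so it is trivial by~\eqref{eq:sum}.
The common kernel of the linear parts is thus spanned by a vector
$(a^*,b^*)$, and $a_1^*=0$.

We have $a^*_2\neq0$, for otherwise $b^*$ would be orthogonal to all
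$\nu_j$ and hence zero. We also have $b_1^*\neq0$. Otherwise, since no
$\nu_j$ with $j\geq1$ is parallel to $\nu_0$, we would get
$b_2^*+\xi_ja_2^*=0$ for three distinct values $\xi_j$. Normalize
$b_1^*=1$. Then $a_2^*=\theta/\Lambda$, where $\theta\neq0$ depends
only on the $\nu_j$ and $s_j$. Reversing the $x$-axis keeps the $\nu_j$
and changes the sign of $\Omega$, so we may assume that
$\Omega\theta<0$.

The functions $D_1,D_2,D_3,b_1$ are local coordinates at the origin.
Let $\ell_t$ be the point with coordinates $(0,0,0,t)$. Then~(i)
follows from Lemma~\ref{lem:side}, and~\eqref{eq:sum} gives~(ii) with
$\sigma=-\Omega\theta/\Lambda^2$. In these coordinates
$\partial a_1/\partial D_j=1/\Lambda$ at the origin, again
by~\eqref{eq:sum}. Let $U$ be a coordinate box around the origin on
which these three derivatives are positive and $|a|\leq\eps_0$. A
transversal to the base in $U$ has $D_1,D_2,D_3\leq0$, and~(iii)
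follows.
\end{proof}

\paragraph{Confining the transversals.}
We now introduce a small parameter $\tau>0$. Let $y_\tau(x)$ denote
$b(\tau)+xa(\tau)$.

\begin{lemma}\label{lem:confine}
Let $X$ be sufficiently large, and then let $\tau$ be sufficiently
small. There are six translates $P_j(z)$, where $j=1,2,3$ and $z$ has
abscissa $\pm(X+jL)$ and distance $O(\tau)$ from $\ell_\tau$, such that
\begin{itemize}
\item[(i)] each of their transversals lies in $U$ and satisfies
  $|b_1-\tau|\leq\tau/4$;
\item[(ii)] $\ell_t$ is one of their transversals whenever
  $|t-\tau|\leq n\tau^{3/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\xi=\pm(X+jL)$ we take $z=(\xi,\,y_\tau(\xi)+\rho\nu_j)$, where
$\rho$ is a constant multiple of $\tau$ to be fixed below. In this
proof $C$ and $C_1$ denote constants that depend only on $P$ and the
$\nu_j$.

A transversal $(a,b)$ to the six translates has $|a|\leq C/X$, so
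Lemma~\ref{lem:side} applies to it. Put $g(x)=b+xa-y_\tau(x)$ and
$G=\max\{|g(X)|,|g(-X)|\}$. The lemma gives
\[
\dotp{\nu_j,g(\xi)}\leq\rho|\nu_j|^2+\frac CX\bigl(|g(\xi)|+\rho\bigr)
\qquad\text{for }\xi=\pm(X+jL).
\]
The slope of $g$ has norm at most $G/X$, so
$|g(\xi)-g(\pm X)|\leq3LG/X$. Since $\nu_1,\nu_2,\nu_3$ positively span
the plane, we obtain $G\leq C_1\rho+C_1LG/X$. For $X\geq2C_1L$ and
$\rho=\tau/(8C_1)$ this yields $G\leq\tau/4$, which implies~(i).

For the lines in~(ii) we have $a=O(\tau)$ and
$c=-\rho\nu_j+O(\tau^{3/2})$. Hence
$D_{j,z}=-\rho|\nu_j|^2+O(\tau^{3/2})<0$, and Lemma~\ref{lem:side}
applies.
\end{proof}

\paragraph{Cutting the curve.}
It remains to remove the transversals near $\ell_\tau$ by $n$
translates, none of which can be spared.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Fix $X>\max_j|\xi_j|$ as in Lemma~\ref{lem:confine}, and let $\tau$
tend to $0$. Put
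\[
t_0=\tau/2,\qquad t_i=\tau+i\tau^{3/2}\ \ (1\leq i\leq n),\qquad
t_{n+1}=2\tau .
\]
On $[t_0,t_{n+1}]$ we have $m''\geq\sigma$ and $m'=\Theta(\tau)$. For
$1\leq i\leq n$, let $\lambda_i$ be the affine function that agrees
with $m$ at $t_{i-1}$ and $t_{i+1}$. Then $m<\lambda_i$ on
$(t_{i-1},t_{i+1})$, and $m\geq\lambda_i$ on the rest of
$[t_0,t_{n+1}]$. The slopes $k_i$ of the $\lambda_i$ satisfy
$k_i=\Theta(\tau)$ and $k_{i+1}-k_i\geq\sigma\tau^{3/2}$. So the
numbers $X_i=-1/k_i$ have absolute value $\Theta(1/\tau)$, and their
mutual distances are at least of order $\tau^{-1/2}$.

Choose $i'\in\{i-1,i+1\}$ with $1\leq i'\leq n$, and let $z_i$ be the
point of $\ell_{t_{i'}}$ with abscissa $X_i$. Since $\nu_0=(1,0)$ and
$w_0=0$,
\begin{equation}\label{eq:cut}
D_{0,z_i}(a,b)=b_1-t_{i'}+X_i\bigl(a_1-m(t_{i'})\bigr)
=\frac{\lambda_i(b_1)-a_1}{k_i}.
\end{equation}
Let $\F$ consist of the base, the six translates of
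Lemma~\ref{lem:confine}, and $P_0(z_1),\dots,P_0(z_n)$.

A transversal to $\F$ would lie in $U$ and have
$b_1\in(t_{i-1},t_{i+1})$ for some $i$, by Lemma~\ref{lem:confine}. By
Lemma~\ref{lem:curve} it would satisfy $a_1\leq m(b_1)<\lambda_i(b_1)$,
so it would miss $P_0(z_i)$ by~\eqref{eq:cut}. Hence $\F$ has no
transversal.

The lines $\ell_{t_1},\dots,\ell_{t_n}$ meet the first nine members of
$\F$. At abscissae of size $O(1/\tau)$ these lines are within
$O(\tau^{1/2})$ of each other. By~\eqref{eq:cut} and
Lemma~\ref{lem:side}, the line $\ell_{t_j}$ therefore meets $P_0(z_i)$
for all $i\neq j$, which is (O1). Let $s$ be the part of $\ell_{t_1}$
with $|x|\leq2\max_i|X_i|$. For small $\tau$, (O2) holds. So does (O3),
because the $n+9$ points at which we placed the translates have
distance $o(1)$ from $s$ and abscissae at least $L$ apart.
\end{proof}

\section{Consequences}

\paragraph{Octahedra.}
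The second exception in Theorem~\ref{thm:twisted} does have a
Helly-type theorem, and it does not need disjointness.

\begin{lemma}\label{lem:octahedron}
A finite family of positive homothets of an octahedron has a
transversal if every subfamily of at most $35$ members has one.
\end{lemma}
\begin{proof}
Let the octahedron be the unit ball $O$ of the norm $\|\cdot\|_1$. We
describe seven classes of directions whose union is dense. The lines of
each class will be parametrized by a convex subset of $\R^4$, in such a
way that the lines meeting a given homothet form a convex set.

Three classes are of the type $|u_3|>|u_1|+|u_2|$. Such a line is given
by $(x_1,x_2)=b+x_3a$ with $\|a\|_1<1$. Its point nearest to a point
$p$, in the norm $\|\cdot\|_1$, is the one with $x_3=p_3$. So it meets
$p+rO$ if and only if $\|b+p_3a-(p_1,p_2)\|_1\leq r$.

In the other four classes, $|u_1|,|u_2|,|u_3|$ satisfy the strict
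triangle inequalities and the signs of the $u_i$ are prescribed up to a
common sign. By symmetry, let all $u_i$ be positive. In the coordinates
$\alpha_i=x_1+x_2+x_3-2x_i$, the class is the positive orthant, and $O$
is the convex hull of the vertices of $Q=[-1,1]^3$ other than
$\pm(1,1,1)$. Hence $O$ and $Q$ have the same projection along $u$, and
each homothet can be replaced by a box $\prod_i[l_i,r_i]$. A line of
the class has equations
\[
v_1\alpha_1+q_1=v_2\alpha_2+q_2=v_3\alpha_3+q_3,
\]
with $v_1=1$, $q_1=0$ and $v_2,v_3>0$. It meets the box if and only if
$v_il_i+q_i\leq v_jr_j+q_j$ for all $i,j$, and these conditions are
linear in $(v_2,v_3,q_2,q_3)$.

Now suppose that the family has no transversal. By compactness this
remains true after enlarging its members slightly. By Helly's theorem
in $\R^4$, for each class there are at most five enlarged members with
no transversal in that class. Together these are at most $35$ members.
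By hypothesis some line meets all their interiors, and a small
perturbation moves it into one of the classes, a contradiction.
\end{proof}

\paragraph{Higher dimensions.}
We call a polytope $R$ \emph{wild} if for every $n$ there is an
$n$-obstruction made of translates of $R$ and $-R$.

\begin{lemma}\label{lem:lift}
Let $F$ be a facet of a polytope $R$ in $\R^d$, $d\geq4$, and let $R'$
be a $(d-1)$-dimensional section of $R$ by a hyperplane parallel to
$F$.
\begin{itemize}
\item[(i)] If $R'$ is wild, then so is $R$.
\item[(ii)] Assume that the part of $R$ on the side of this hyperplane
  away from $F$ is a pyramid with base $R'$. If translates of $R'$ form
  $n$-obstructions for all $n$, then so do translates of $R$.
\end{itemize}
\end{lemma}
\begin{proof}
Let the linear form $\alpha$ be an outer normal of $F$, and put
$H=\{\alpha=0\}$ and $\Delta=\diam R$. We may assume that
$n>2\Delta+2$. Take an $N$-obstruction for $R'$ in $H$, with $N$ much
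larger than $L=n+2\Delta$. Each of its members is the section by $H$ of
a corresponding translate of $R$ or, in case~(i), possibly of $-R$.
Replace the member by this translate.

Add two translates of $R$ that have the facet $F$ in $H$. Position them
so that the centroid of that facet is on the segment $s$, at distance
$L$ from one endpoint and from the other, respectively. In case~(i),
add in the same way a translate of $-R$ with the facet $-F$ in $H$, at
distance $2L$ from an endpoint. For large $N$, all the lines of the
obstruction meet the added facets, and (O1)--(O3) hold for $n$ of these
lines.

Suppose that $\ell$ is a transversal to the new family. The members
have disjoint orthogonal projections on the line of $s$, so $\ell$
meets the two added translates of $R$ first and last. Both lie in
$\{\alpha\leq0\}$, so $\alpha\leq0$ on the part of $\ell$ between them.
In case~(i), $\ell$ meets in between a set contained in
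$\{\alpha\geq0\}$. Then $\ell\subset H$, and $\ell$ is a transversal to
the original family. In case~(ii), project onto $H$ along a line from
the apex of the pyramid to a point of its base. This maps each pyramid
into its base, and so it maps $\ell$ to a transversal to the original
family. Both conclusions are contradictions.
\end{proof}

\begin{theorem}\label{thm:wild}
A polytope in $\R^d$, $d\geq3$, that is not wild is a parallelotope or
an octahedron.
\end{theorem}
\begin{proof}
For $d=3$ this follows from Theorems~\ref{thm:twisted}
and~\ref{thm:obstruction}. Let $d\geq4$, and let $F$ be any facet of a
polytope $R$ that is not wild. By Lemma~\ref{lem:lift} and induction,
each section of $R$ parallel and close to $F$ is a parallelotope or an
octahedron. These sections have a common combinatorial type and
converge to $F$. The affine images of a fixed polytope form a closed
set among convex bodies, so $F$ is a parallelotope or an octahedron of
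the same type. The vertices of a nearby section correspond to the edges
of $R$ that leave $F$. Hence exactly one edge leaves $F$ at each of its
vertices.

Suppose that $F$ is an octahedron, and let $G$ be a facet sharing a
triangle with $F$. At a vertex of this triangle $G$ has only three
edges, so $G$ is not an octahedron. It is not a parallelotope either,
since it has a triangular face. This contradiction shows that all
facets are parallelotopes.

Thus $R$ is simple and all its two-dimensional faces are
parallelograms. If the edge vectors at a vertex $v$ are
$g_1,\dots,g_d$, then those at $v+g_i$ are the same with $g_i$ replaced
by $-g_i$. So the vertices of $R$ are the points $v+\sum_{i\in I}g_i$
with $I\subseteq\{1,\dots,d\}$.
\end{proof}

\paragraph{Helly numbers of polytopes and of typical bodies.}
The first two theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{main:helly}]
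Parallelotopes and octahedra have finite Helly number by Santal\'o's
theorem and Lemma~\ref{lem:octahedron}. Every other polytope in $\R^3$
has infinite Helly number by Theorems~\ref{thm:twisted}
and~\ref{thm:obstruction}. If $P$ is centrally symmetric, then $-P$ is
a translate of $P$, and Theorem~\ref{thm:wild} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:generic}]
We show by induction on $d$ that translates of $P$ form
$n$-obstructions for all $n$. For $d=3$, no two facets of $P$ are
parallel, so Theorems~\ref{thm:twisted} and~\ref{thm:obstruction}
apply. For $d\geq4$, let $\alpha$ be the outer normal of a facet $F$.
It is not a linear combination of fewer than $d$ other facet normals,
so its minimum over $P$ is attained at a single vertex. A hyperplane
parallel to $F$ and close to that vertex cuts off a pyramid. The facet
normals of the base of this pyramid are restrictions of facet normals
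of $P$ to $\{\alpha=0\}$, so any $d-1$ of them are independent.
Lemma~\ref{lem:lift}(ii) completes the induction.

Let $\mathcal U_n$ be the set of convex bodies that have a finite
family of disjoint translates with no transversal, in which any $n-1$
members have a line through their interiors. This set is open. If $P$
is as above, then every sufficiently small outer parallel body of $P$
belongs to $\mathcal U_n$. Such polytopes are dense, so $\mathcal U_n$
is dense. Every body in $\bigcap_n\mathcal U_n$ has infinite Helly
number.
\end{proof}

\section{The number of geometric permutations}

We write the points of $\R^d$ as $(x,y)\in\R\times\R^{d-1}$ and
consider lines $y=b+xa$, oriented by increasing $x$.

\paragraph{Gates.}
A \emph{gate} is a pair $(g,I)$, where $g$ is an affine function on
$\R^d$ and $I\subset\R$ is a closed interval. A line \emph{passes} the
gate if the function $x\mapsto g(x,b+xa)$ is not constant and has its
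zero in $I$. The \emph{sign} of the line at the gate is the sign of the
slope of this function. A system of gates is \emph{$(L,M)$-sparse} if
its intervals have length at most $L$ and every interval of length $1$
meets at most $M$ of them.

\begin{lemma}\label{lem:gates}
For all $d\geq2$ and all positive integers $L,M$ there is a constant
$C(d,L,M)$ with the following property. The lines that pass all $N$
gates of an $(L,M)$-sparse system in $\R^d$ have at most
$C(d,L,M)\,(N+1)^{d-2}$ different sign vectors.
\end{lemma}
\begin{proof}
Let the gates be $(g_1,I_1),\dots,(g_N,I_N)$, and choose one line for
each sign vector.

For $d=2$, each sign is a monotone function of the slope $a$. Assume
that there are at least two chosen lines, and let $\ell$ and $\ell'$ be
those of least and greatest slope. If the sign at gate $j$ is not
constant, then $g_j$ increases along one of $\ell,\ell'$ and decreases
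along the other. Both zeros lie in $I_j$, so the two functions of $x$
agree at some point of $I_j$. Since $g_j$ depends on $y$, this point is
the abscissa of $\ell\cap\ell'$. Hence at most $M$ signs are not
constant, and there are at most $M+1$ sign vectors.

For $d\geq3$, let $S_j$ be the number of different sign vectors at the
first $j$ gates among the chosen lines, so that $S_0\leq1$. Then
$S_j-S_{j-1}$ counts the vectors $\chi$ of length $j-1$ for which both
extensions occur. Given such a $\chi$, let $\ell$ and $\ell'$ realize
the two extensions. They cross the hyperplane $H_j=\{g_j=0\}$ at
abscissae $r,r'\in I_j$. Let $p(t)$ be the point of $\ell$ with
abscissa $r+t$, and let $p'(t)$ be the point of $\ell'$ with abscissa
$r'+t$. The functions $g_j(p(t))$ and $g_j(p'(t))$ vanish at $t=0$ and
have slopes of opposite signs. So for a suitable $\mu\in(0,1)$ the line
\[
p''(t)=(1-\mu)\,p(t)+\mu\,p'(t)
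\]
lies in $H_j$. The abscissa of $p''(t)$ is $r''+t$, with $r''$ between
$r$ and $r'$.

Let $i<j$. The functions $g_i(p(t))$ and $g_i(p'(t))$ have slopes of
sign $\chi_i$, and their zeros lie in $I_i-r$ and $I_i-r'$. Hence
$g_i(p''(t))$ has a slope of sign $\chi_i$, and its zero lies between
those two zeros. The abscissa of this zero is in $I_i+[-L,L]$.

Thus $\chi$ is the sign vector of a line in $H_j$ that passes the gates
$(g_i|_{H_j},\,I_i+[-L,L])$, $i<j$. These gates form a
$(3L,(2L+1)M)$-sparse system. Since $x$ is not constant on $H_j$, we
can identify $H_j$ with $\R^{d-1}$ keeping $x$ as the first coordinate.
By induction $S_j-S_{j-1}=O(N^{d-3})$, and summing over $j$ proves the
lemma.
\end{proof}

\paragraph{The upper bound.}
It holds for all fat sets of comparable size.

\begin{theorem}\label{thm:fat}
Let $d\geq2$ and $\rho>0$. Consider $n$ disjoint compact convex sets in
$\R^d$, each containing a ball of radius $\rho$ and contained in a ball
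of radius $1$. They have $O(n^{d-2})$ geometric permutations, with a
constant depending only on $d$ and $\rho$.
\end{theorem}
\begin{proof}
Take one transversal as the $x$-axis. Let $x_i$ be the abscissa of the
center of the unit ball containing the set $K_i$. All sets lie within
distance $2$ of the axis, so by comparing volumes every interval of
length $1$ contains $O(1)$ of the $x_i$. We may therefore assume that
two of the $x_i$ differ by more than $2$. Then no transversal is
orthogonal to the axis.

If $|x_i-x_j|>2$, all transversals meet $K_i$ and $K_j$ in the same
order. For each of the remaining $O(n)$ pairs, with $x_i\leq x_j$ say,
choose an affine function $g$ that is negative on $K_i$ and positive on
$K_j$. Every transversal passes the gate $(g,[x_i-1,x_j+1])$, and its
sign there tells which of the two sets it meets first. These gates form
a $(4,O(1))$-sparse system, so Lemma~\ref{lem:gates} applies.
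\end{proof}

\paragraph{The lower bound.}
We use pairs of translates that touch along a facet, and a
$(d-2)$-dimensional family of lines that cross all these facets. For
$d=3$ the lines rule a hyperbolic paraboloid, as in~\cite{hm,ak}.

\begin{proof}[Proof of Theorem~\ref{main:perm}]
By John's theorem, after an affine map Theorem~\ref{thm:fat} applies
with $\rho=1/d$. This gives the upper bound.

For the lower bound, choose open caps $V_2,V_3,\dots$ on the unit
sphere of $\R^{d-1}$ such that each of the sets $\pm V_N$ has positive
distance from the union of the others. For a given $N\geq2$, identify
$\R^{d-1}$ linearly with the space of polynomials $y(T)$ of degree at
most $d-2$. The linear forms $y\mapsto y(3j)$, $1\leq j\leq N$, are
pairwise non-proportional, and all are positive on the constant
polynomial~$1$. We can therefore choose the identification so that
\[
y(3j)=\kappa_j\dotp{\nu_j,y}
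\]
with $\kappa_j>0$ and distinct unit vectors $\nu_j\in V_N$. Put
$m_j=\eps(3j)^{d-2}/\kappa_j$, where $\eps=\eps_N>0$ is small enough
that $m_j\leq1$, and consider the $N$ slabs
\[
|\dotp{\nu_j,y}-m_jx|\leq1 .
\]
Let $K$ be the intersection of the cylinder $\{|x|\leq1,\ |y|\leq2\}$
with the slabs for all $N$. It is a convex body symmetric about the
origin. By the choice of the caps there is $\delta_N>0$, independent of
the numbers $\eps_2,\eps_3,\dots$, such that $K$ coincides with the
$j$th slab within distance $\delta_N$ of $\pm(0,\nu_j)$. So we are free
to decrease each $\eps_N$ in what follows.

Fix $N$, and let $A_j=K+(3j,-\nu_j)$ and $B_j=K+(3j,\nu_j)$. Translates
with different indices are disjoint. With
\[
g_j(x,y)=\dotp{\nu_j,y}-m_j(x-3j)
\]
we have $A_j\subset\{g_j\leq0\}$ and $B_j\subset\{g_j\geq0\}$. Within
distance $\delta_N$ of $(3j,0)$, the two bodies coincide with these
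halfspaces.

Let $p$ be a monic polynomial of degree $d-2$ whose roots are distinct
elements of $\{3j+1:1\leq j<N\}$. There are $\binom{N-1}{d-2}$ such
polynomials, and they have different sign vectors at $3,6,\dots,3N$.
Consider the line whose point of abscissa $x$ has
\[
y=\eps\,(x-T)\bigl(T^{d-2}-p(T)\bigr).
\]
Along this line, $g_j=-\eps\,(x-3j)\,p(3j)/\kappa_j$. For small $\eps$
the line therefore meets the interiors of $A_j$ and $B_j$, and it meets
$A_j$ first if and only if $p(3j)<0$. These lines induce
$\binom{N-1}{d-2}$ different geometric permutations.

Finally, shrink all translates slightly about their centers and rescale
the whole picture. We obtain $2N$ disjoint translates of $K$ with the
same permutations. To get an odd number of sets, include $K$ itself,
whose interior meets all the lines when $\eps$ is small.
\end{proof}

\section{Final remarks}

For $d\geq4$ our classification is complete only if the polytope is
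centrally symmetric, or if translates of both $P$ and $-P$ are allowed
(Theorem~\ref{thm:wild}). In view of Theorem~\ref{main:generic} we
expect that parallelotopes are the only polytopes with finite Helly
number in these dimensions, but we have not proved this. We have made
no attempt to optimize the number $35$ in Lemma~\ref{lem:octahedron}.

Our obstructions rely on the straightness of the edge $e_0$. It is
natural to ask whether $h(K)$ is finite for every convex body $K$ in
$\R^3$ whose boundary is analytic and has positive curvature.

\end{document}
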